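\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pr}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}
\title{Sharp local law for products of independent\\ non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent $N\times N$ matrices with independent centred entries of variance $1/N$. We show that if the normalised entries have bounded fourth moments, then a linear statistic $\sum_jf(\mu_j)$ of the eigenvalues of $X_1\cdots X_n$ differs from its deterministic approximation by $O(n\log N\,\|\Delta f\|_{L_1})$. The test function may be located anywhere, including at the edge and at the origin, the entries may be discrete, and $n$ may be as large as any power of $N$. The order $n\log N$ is optimal. With only $2<p<4$ moments the optimal order is $nN^{2-p/2}$. For fixed $n$ we also prove that a finite variance alone implies the local law everywhere in the open unit disk, down to the microscopic scale up to logarithmic factors.
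\end{abstract}

\section{Introduction}

This article concerns the eigenvalues $\mu_1,\ldots,\mu_N$ of the product
\[
P=X_1\cdots X_n,\qquad X_a=N^{-1/2}(\xi^a_{ij})_{1\le i,j\le N},
\]
where the $\xi^a_{ij}$ are independent real or complex random variables with $\E\xi^a_{ij}=0$ and $\E|\xi^a_{ij}|^2=1$. Their laws may depend on $a,i,j$ and $N$. The eigenvalues are compared with the $n$th power of the circular law,
\[
\nu_n(dz)=\frac1{n\pi}|z|^{2/n-2}1_{|z|\le1}\,dA(z),
\]
where $dA$ is Lebesgue measure. We first recall what is known.

\emph{Global regime.}
For $n=1$ and \emph{iid} entries of finite variance, convergence of the empirical spectral distribution to $\nu_1$ is the circular law \cite{TVK}. For fixed $n$ the limit $\nu_n$ was obtained in \cite{GT,OS}. Han \cite{Han} proved a global law for an arbitrary number of factors whose entries have a bounded density and a finite fourth moment. Han and Song \cite{HS} proved the circular law for all doubly stochastic variance profiles with vanishing maximum, a class that contains the linearisation of $P$. They assume a Dini condition on the entries, which excludes atoms.

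\emph{Intermediate and local regimes.}
For $n=1$ and subexponential entries, the local law on the optimal scale is due to Bourgade, Yau and Yin \cite{BYY,BYY2,Yin}. Nemish \cite{Nem} extended it to fixed $n$. For $f_{z_0}(z)=N^{2d}f(N^d(z-z_0))$, $0<d\le1/2$, he showed that with probability $1-N^{-D}$
\begin{equation}\label{eq:nemish}
\Big|\frac1N\sum_jf_{z_0}(\mu_j)-\int f_{z_0}\,d\nu_n\Big|\le N^{\varepsilon}N^{-1+2d}\|\Delta f\|_{L_1},
\end{equation}
provided that $z_0$ stays away from the origin and from the unit circle. G\"otze, Naumov and Tikhomirov \cite{GNT} replaced $N^\varepsilon$ by $\log^5N$ and subexponential decay by $4+\delta$ moments, for fixed $n$ and $z_0$ away from the unit circle. They asked whether one can take $\delta=0$ and whether the power of the logarithm can be lowered, and they left the edge open. Rates of convergence based on their work are given in \cite{Jal}. For $n\ge2$, none of these results reaches the microscopic scale at the origin, which is $N^{-n/2}$.

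We use one of the following two assumptions:
\begin{gather}
\E|\xi^a_{ij}|^p\le\kappa\quad\text{for all }a,i,j,N,\qquad\text{where }2<p\le4;\label{eq:Mp}\\
\lim_{K\to\infty}\ \sup_{a,i,j,N}\E|\xi^a_{ij}|^21_{|\xi^a_{ij}|>K}=0.\label{eq:UI}
\end{gather}
The first implies the second. The second holds whenever the entries of each factor are copies of a fixed variable of unit variance. Put
\[
\Gamma_4=\log N,\qquad \Gamma_p=N^{2-p/2}\quad(2<p<4).
\]

\begin{thm}\label{thm:main}
Assume \eqref{eq:Mp} and let $D\ge1$. There is $C=C(p,\kappa,D)$ such that for all $N\ge C$, $1\le n\le N^D$, $t\ge1$ and $f\in C^2_c(\CC)$,
\begin{equation}\label{eq:main}
\Big|\sum_{j=1}^Nf(\mu_j)-N\int f\,d\nu_n\Big|\le Cn(\Gamma_p+t\log N)\|\Delta f\|_{L_1}+e^{-N^D}\|\nabla f\|_\infty
\end{equation}
with probability at least $1-e^{-t}-N^{-D}$.
\end{thm}

Take $p=4$ and $n$ fixed. Up to the negligible last term, \eqref{eq:main} gives \eqref{eq:nemish} for every $z_0\in\CC$. The factor $N^\varepsilon$ becomes $O(\log N)$ in probability, and $O(\log^2N)$ with probability $1-N^{-D}$. Since $\|\Delta f\|_{L_1}$ is invariant under dilations, the theorem also applies to $f(z/r^n)$, which counts about $Nr^2$ eigenvalues near the origin. The next result shows that the bound is of the right order in both $n$ and $N$.

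\begin{thm}\label{thm:sharp}
Let $2<p\le4$, $D\ge1$ and $n=n(N)\le N^D$. There are entries satisfying \eqref{eq:Mp} with $\kappa=17$, which are real Gaussian if $p=4$, and functions $f=f_N$ with $\|\Delta f\|_{L_1}=4\pi$ and $\|\nabla f\|_\infty\le N^{Cn}$, such that the left-hand side of \eqref{eq:main} is at least $n\Gamma_p/5$ with probability $1-o(1)$.
\end{thm}

Thus four moments are the threshold for an error $N^{o(1)}\|\Delta f\|_{L_1}$, and further moments do not improve \eqref{eq:main}. It is still natural to ask whether the density of eigenvalues is asymptotically correct on small scales under the sole hypothesis of the global law. It is. To treat the origin together with the other points, we state this for the $n$th roots $\zeta_1,\ldots,\zeta_{nN}$ of $\mu_1,\ldots,\mu_N$.

\begin{thm}\label{thm:var}
Fix $n\ge1$ and $\tau>0$, and assume only \eqref{eq:UI}. Let $\zeta_0=\zeta_0(N)$ satisfy $|\zeta_0|\le1-\tau$, and let $r_N\to0$ with $Nr_N^2/\log^3N\to\infty$. Then for every $g\in C_c(\CC)$
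\[
\frac1{nNr_N^2}\sum_{j=1}^{nN}g\Big(\frac{\zeta_j-\zeta_0}{r_N}\Big)\longrightarrow\frac1\pi\int g\,dA\qquad\text{in probability.}
\]
\end{thm}

\begin{rem}
To our knowledge Theorems \ref{thm:main} and \ref{thm:var} are new even for $n=1$. The edge has to be excluded from Theorem \ref{thm:var}. Indeed, let the entries equal $\pm\sqrt{1-\varepsilon_N}$ outside an event of probability $N^{-3}$ that carries the remaining variance, where $\varepsilon_N\to0$ arbitrarily slowly. Then \eqref{eq:UI} holds, but Theorem \ref{thm:main} for sign matrices places the edge at $|\zeta|^2=1-\varepsilon_N$.
\end{rem}

\begin{rem}
We do not claim that the power $\log^3N$ in Theorem \ref{thm:var} is optimal. We do not treat superpolynomial $n$ in Theorem \ref{thm:main}, or growing $n$ in Theorem \ref{thm:var}.
\end{rem}

\emph{Outline of the proof.}
Earlier proofs of local laws analyse a Hermitized resolvent, and the stability of its self-consistent equation degenerates at the edge and at the origin. We instead compare $|\det(P-z)|^2$ with its expectation. This comparison is the method of Han and Song \cite{HS}, who carry it out with error $o(N)$ in the logarithm, using a fourth moment bound and concentration. Second moments of the characteristic polynomial were also used in \cite{BCG}. The new point here is that the error is only $O(\log N)$ for each factor.

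We reveal the rows one at a time, as is classical for $\det X_1$ (see \cite{NV}), but we follow the martingale of conditional expectations of the \emph{squared} determinant. Antisymmetry implies that among $m$ unrevealed rows there is always one whose relative influence is at most $1/m$ (Lemma \ref{lem:excl}). Summing over $m$ gives $\log N$. Atoms are handled by a bound on the smallest singular value that is valid for shifts of arbitrary norm.

For Theorem \ref{thm:var} we condition on the large entries, a device used for Wigner matrices in \cite{Agg}. The conditional second moment is no longer explicit. We show that its logarithm is smooth in $z$ by locating the zeros of an associated polynomial.

Section \ref{sec:red} reduces Theorem \ref{thm:main} to an estimate at a single point. Sections \ref{sec:not} and \ref{sec:tools} contain notation and tools. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:conc}, and Theorem \ref{thm:var} in Section \ref{sec:var}. The singular value bound is proved in the Appendix.

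\section{Reduction to the concentration of the determinant}\label{sec:red}

Put $L(z)=\log|\det(P-z)|$ and
\[
U(z)=\int\log|z-w|\,\nu_n(dw)=\begin{cases}\frac n2(|z|^{2/n}-1),&|z|\le1,\\ \log|z|,&|z|>1.\end{cases}
\]

\begin{pr}\label{pr:point}
Under the assumptions of Theorem \ref{thm:main}, for every $z\in\CC$ and $t\ge1$,
\[
\Pb\big[|L(z)-NU(z)|>Cn(\Gamma_p+t\log N)\big]\le e^{-t}+N^{-D}.
\]
\end{pr}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{pr:point}]
We may assume $f\neq0$. Let $\chi$ be a mollifier at scale $\delta=e^{-2N^D}$. Replacing $f$ by $f*\chi$ changes the left-hand side of \eqref{eq:main} by at most $2N\delta\|\nabla f\|_\infty$. By Green's formula, the left-hand side for $f*\chi$ is at most $\|\Delta f\|_{L_1}\int h\,d\varpi$. Here $h=|L-NU|$, and $\varpi$ is the probability measure with density $|\Delta f|*\chi/\|\Delta f\|_{L_1}\le C\delta^{-2}$.

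Since $\E\|X_a\|_{\HS}^2=N$, we have $\|P\|\le N^{(2D+1)n}$ outside an event of probability $N^{-3D}$. When this holds, $h(z)\le1$ for $|z|\ge4N^{(2D+1)n+1}$, and elsewhere
\[
h(z)\le CNn\log N+\sum_j\log^+\frac1{|z-\mu_j|}.
\]
Each term of the sum has $L_2(\varpi)$ norm at most $C\log(1/\delta)$. Hence $\|h\|_{L_2(\varpi)}\le N^{D+2}$.

Apply Proposition \ref{pr:point} with $D'=4D+6$ in place of $D$, and let $C_0$ be its constant. Define
\[
u(z)=\min\Big\{D'\log N,\ \frac{(h(z)/(C_0n)-\Gamma_p)_+}{\log N}\Big\},\qquad \mathcal Z=\{z:h(z)>C_0n(\Gamma_p+D'\log^2N)\}.
\]
Then $\E\varpi(\mathcal Z)\le2N^{-D'}$, so $\varpi(\mathcal Z)\le N^{-2D-4}$ outside probability $2N^{-2D-2}$. In that case $\int_{\mathcal Z}h\,d\varpi\le1$ by the Cauchy--Schwarz inequality.

Off $\mathcal Z$ we have $h\le C_0n(\Gamma_p+u\log N)$. Moreover $\Pb[u(z)>t]\le2e^{-t}$ for $t\ge1$, so Jensen's inequality gives $\E\exp(\frac12\int u\,d\varpi)\le C$. Thus $\int u\,d\varpi\le2t+C$ with probability at least $1-e^{-t}$, and \eqref{eq:main} follows.
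\end{proof}

\section{Notation and definitions}\label{sec:not}

Throughout, $N$ is large. The constants $C,c>0$ depend only on the fixed parameters of the statement being proved. We write $[N]=\{1,\ldots,N\}$ and $u\cdot v=\sum_ju_jv_j$. For a matrix $A$, we denote by $A_{I,J}$ the submatrix with rows $I$ and columns $J$, by $\per A$ the permanent, and by $s_{\min}(A)$ the smallest singular value. We abbreviate $I\setminus\{i\}$ to $I-i$.

Let $\xi=(\xi_{ij})_{i\in R,\,j\in[N]}$. A \emph{minor polynomial} in $\xi$ is an expression
\[
F(\xi)=\sum_{I\subset R,\ J\subset[N],\ |I|=|J|}c_{I,J}\det\xi_{I,J}
\]
with coefficients in a Hilbert space, whose norm we denote by $|\cdot|$. The empty minor equals $1$. By the Laplace expansion, the class of minor polynomials is preserved when a fixed matrix is added to $\xi$, and when values are substituted for some of the rows. Other independent random variables can be absorbed into the coefficients by replacing the Hilbert space with an $L_2$ space.

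Suppose that the $\xi_{ij}$ are independent and centred, with variances $s_{ij}$. Distinct multilinear monomials are then orthogonal, so
\begin{equation}\label{eq:orth}
\|F\|^2:=\E|F(\xi)|^2=\sum_{I,J}|c_{I,J}|^2\per s_{I,J}.
\end{equation}
For $u\in\CC^N$ let $\partial_{i,u}F=\sum_ju_j\,\partial F/\partial\xi_{ij}$. This operation deletes the minors that do not contain row $i$, and replaces row $i$ by $u$ in the others. Regard $c_I=(c_{I,J})_J$ as an alternating tensor, and let $\iota_u$ be contraction with $u$, so that $(\iota_uc_I)_{J'}=\sum_{j\notin J'}\pm u_jc_{I,J'\cup\{j\}}$. Then
\begin{equation}\label{eq:der}
\|\partial_{i,u}F\|^2=\sum_{I\ni i}\ \sum_{|J'|=|I|-1}|(\iota_uc_I)_{J'}|^2\per s_{I-i,J'}.
\end{equation}

\section{Tools and methods}\label{sec:tools}

\subsection{Linear algebra}

The following form of the Pauli exclusion principle is the source of the bound $\log N$.

\begin{lem}\label{lem:excl}
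If $s_{ij}=1$ for all $i,j$, then every minor polynomial satisfies
\[
\sum_{i\in R}\ \sup_{\|u\|=1}\|\partial_{i,u}F\|^2\le\|F\|^2.
\]
\end{lem}

\begin{proof}
Contraction with a unit vector has norm at most one on the exterior algebra, as one sees in an orthonormal basis containing that vector. By \eqref{eq:der}, the $i$th term is therefore at most $\sum_{I\ni i}(|I|-1)!\sum_J|c_{I,J}|^2$. Summing over $i$ gives $\sum_I|I|!\sum_J|c_{I,J}|^2=\|F\|^2$.
\end{proof}

\subsection{Probabilistic inequalities}

We use Hoeffding's inequality, including its version for sampling without replacement, and the following classical bounds.
\begin{itemize}
\item (Burkholder.) Martingale differences satisfy $\|\sum d_k\|_{L_p}^2\le C_p\sum\|d_k\|_{L_p}^2$ for $p\ge2$.
\item (von Bahr--Esseen.) Independent centred real variables satisfy $\E|\sum d_k|^q\le2\sum\E|d_k|^q$ for $1\le q\le2$.
\item (Talagrand.) A convex $\ell$-Lipschitz function of independent complex variables bounded by $K$ deviates from its median by more than $t$ with probability at most $4\exp(-ct^2/(K\ell)^2)$.
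\item (Esseen.) A complex variable $S$ satisfies $\sup_a\Pb[|S-a|\le1]\le C\int_{|\theta|\le1}|\E e^{\ii\Re(\theta S)}|\,dA(\theta)$.
\end{itemize}

\begin{lem}\label{lem:step}
Let $\xi_1,\ldots,\xi_N$ be independent and centred, with unit variance and $\E|\xi_j|^p\le\kappa$. Let $b,w_1,\ldots,w_N$ be vectors in a Hilbert space with $|b|^2+\sum|w_j|^2=1$, and let $v$ be the operator norm of the Gram matrix $A$ of the $w_j$. Then $q=|b+\sum\xi_jw_j|^2$ satisfies
\[
\E q=1,\qquad\E|q-1|^{p/2}\le Cv^{p/2-1},\qquad\Pb[q\le1/2]\le Cv^{p/2}.
\]
\end{lem}

\begin{proof}
Write $q-1=q_1+q_2$, where
\[
q_1=\sum_jA_{jj}(|\xi_j|^2-1),\qquad q_2=2\Re\sum_j\xi_j\langle w_j,b\rangle+\sum_{j\ne k}A_{jk}\xi_j\bar\xi_k.
\]
We have $\sum|\langle w_j,b\rangle|^2\le v$ and $\|A\|_{\HS}^2\le v\tr A\le v$. Burkholder's inequality, applied twice for the quadratic term, gives $\|q_2\|_{L_p}\le C\sqrt v$. The von Bahr--Esseen inequality gives $\E|q_1|^{p/2}\le C\sum A_{jj}^{p/2}\le Cv^{p/2-1}$. The moment bound follows because $v\le1$ and $p/4\ge p/2-1$.

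Choose $K$ with $\E(|\xi_j|^2-K)_+\le1/8$ for all $j$. Hoeffding's inequality for $\sum A_{jj}\min(|\xi_j|^2,K)$ gives $\Pb[q_1\le-1/4]\le e^{-c/v}$. Finally, $\Pb[|q_2|\ge1/4]\le Cv^{p/2}$.
\end{proof}

\subsection{The smallest singular value}

\begin{pr}\label{pr:lsv}
Assume \eqref{eq:UI} and let $D\ge1$. There is $C$, depending only on $D$ and on the rate in \eqref{eq:UI}, such that for $N\ge C$, every $a$ and every deterministic matrix $B$,
\[
\Pb\big[s_{\min}(X_a+B)\le(N+\|B\|)^{-C}\big]\le N^{-D}.
\]
\end{pr}

Bounds of this type were proved by Tao and Vu \cite{TV} for $\|B\|\le N^{O(1)}$, and by Jain \cite{Jain} for \emph{iid} entries and $\|B\|\le2^{N^c}$. Our shifts have norm $N^{O(n)}$, so we need the unrestricted form. Its proof is in the Appendix.

\section{Concentration of the determinant}\label{sec:conc}

In this section we assume \eqref{eq:Mp}.

\subsection{Minor polynomials}

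Let $\xi=\sqrt NX_a$, and let $G$ be an independent $N\times N$ matrix of independent random signs.

\begin{pr}\label{pr:minor}
Let $F$ be a nonzero minor polynomial in $\xi$, let $0<\varepsilon\le1/N$, and put $\lambda=1/\log(1/\varepsilon)$. Then $\Phi=\E_G|F(\xi+\varepsilon G)|^2$ is positive and
\[
\E\big(\|F\|^2/\Phi\big)^\lambda\le Ce^{C\lambda\Gamma_p},\qquad C=C(p,\kappa).
\]
\end{pr}

\begin{proof}
We reveal the rows of $\xi$ in an order chosen adaptively. Suppose that a set $R$ of $m$ rows remains, and let $M_m$ be the conditional expectation of $\Phi$ given the others. Then $M_0=\Phi$, and $M_N\ge\|F\|^2$ by \eqref{eq:orth}.

Given the revealed rows, $\tilde F=F(\xi+\varepsilon G)$ is a minor polynomial in the rows $R$ of $\xi$, with coefficients in $L_2(G)$, and $\|\tilde F\|^2=M_m$. By Lemma \ref{lem:excl} there is $i\in R$ with
\[
v:=\sup_{\|u\|=1}\|\partial_{i,u}\tilde F\|^2/M_m\le1/m.
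\]
We reveal this row next. Since $\tilde F$ is affine in it, $q=M_{m-1}/M_m$ has the form considered in Lemma \ref{lem:step}. The vectors are $w_j=M_m^{-1/2}\partial\tilde F/\partial\xi_{ij}$, in the $L_2$ space of $G$ and the rows $R-i$, and their Gram matrix has norm $v$. If $v=0$ then $q=1$. Otherwise, averaging first over the $i$th row of $G$, on which the $w_j$ do not depend, we get
\[
q\ge\varepsilon^2\sum_j|w_j|^2\ge\varepsilon^2v>0.
\]

For large $N$ we have $\lambda\le(p-2)/4$. Also $\varepsilon^{-2\lambda}=e^2$, so by Lemma \ref{lem:step}
\[
\E[q^{-\lambda};q\le1/2]\le Cv^{p/2-\lambda}\le Cm^{-1-(p-2)/4}.
\]
For $q\ge1/2$ we have $q^{-\lambda}\le1-\lambda(q-1)+C\lambda|q-1|^{p/2}$, and the right-hand side is nonnegative for $q\le1/2$ as well. Hence, conditionally on the revealed rows,
\[
\E q^{-\lambda}\le1+C\lambda m^{1-p/2}+Cm^{-1-(p-2)/4}.
\]
Multiplying these bounds over $m=N,\ldots,1$ proves the claim, because $\sum_{m\le N}m^{1-p/2}\le C\Gamma_p$.
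\end{proof}

\subsection{Proof of Proposition \ref{pr:point}}

By the Cauchy--Binet formula, with $I_{n+1}=I_1$,
\[
\det(z-P)=\sum_{k=0}^N(-1)^kz^{N-k}\sum_{|I_1|=\cdots=|I_n|=k}\ \prod_{a=1}^n\det(X_a)_{I_a,I_{a+1}}.
\]
This is a minor polynomial in each factor. Let $Z_a=\E[\,|\det(P-z)|^2\mid X_1,\ldots,X_a]$. Orthogonality gives
\[
Z_0=\sum_{k=0}^N|z|^{2(N-k)}\Big(\binom Nk\frac{k!}{N^k}\Big)^n=\sum_{j=0}^N\Big(\frac{N!}{N^N}\,\frac{(N|z|^{2/n})^j}{j!}\Big)^n.
\]
For $|z|\ge1$ the largest term is $|z|^{2N}$. For $|z|<1$ it is the term $j=\lfloor N|z|^{2/n}\rfloor$. By Stirling's formula,
\begin{equation}\label{eq:Z0}
\log Z_0=2NU(z)+O(n\log N)
\end{equation}
uniformly in $z$ and $n$. Since $Z_n=e^{2L(z)}$, the required upper bound on $L(z)$ follows from Markov's inequality.

For the lower bound, note that orthogonality also gives, for $1\le a<n$,
\begin{equation}\label{eq:Za}
Z_a=\sum_kw_{k,a}\|\wedge^k(X_1\cdots X_a)\|_{\HS}^2
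\end{equation}
with deterministic $w_{k,a}\ge0$. By Proposition \ref{pr:lsv} and a union bound, outside probability $N^{-D}/2$ we have
\begin{equation}\label{eq:norms}
\|X_a\|,\ \|X_a^{-1}\|\le N^{C_1}\qquad\text{for all }a.
\end{equation}
If $|z|\ge2N^{C_1n+1}$, this already implies $|L(z)-NU(z)|\le1$. Otherwise put $Q=X_1\cdots X_{n-1}$ and apply Proposition \ref{pr:lsv} conditionally on $Q$. Outside a further event of probability $N^{-D}/2$,
\begin{equation}\label{eq:last}
\|(X_n-zQ^{-1})^{-1}\|\le N^{C_2n}.
\end{equation}

Put $\varepsilon_a=N^{-C_1-2}$ for $a<n$, and $\varepsilon_n=N^{-C_2n-2}$. Let $\tilde Z_a$ be obtained from $Z_a$ by replacing $X_a$ with $X_a+\varepsilon_aN^{-1/2}G$ and averaging over $G$. We claim that, under \eqref{eq:norms} and \eqref{eq:last},
\begin{equation}\label{eq:remove}
\tilde Z_a\le e^2Z_a,\qquad1\le a\le n.
\end{equation}
For $a<n$ the replacement multiplies $X_a$ on the right by a matrix of norm at most $1+1/N$, so \eqref{eq:remove} follows from \eqref{eq:Za}. For $a=n$ it multiplies $X_n-zQ^{-1}$ by such a matrix, and $\det(P-z)=\det Q\,\det(X_n-zQ^{-1})$.

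Let $\ell_a=\log(Z_{a-1}/\tilde Z_a)$, with $\ell_a=0$ if $Z_{a-1}=0$. Apply Proposition \ref{pr:minor} conditionally on $X_1,\ldots,X_{a-1}$, with coefficients in $L_2(X_{a+1},\ldots,X_n)$. With $\lambda_a=1/\log(1/\varepsilon_a)$ it gives
\[
\E[e^{\lambda_a\ell_a}\mid X_1,\ldots,X_{a-1}]\le Ce^{C\lambda_a\Gamma_p}.
\]
For $a<n$ the $\lambda_a$ are equal, so these bounds can be multiplied. By Markov's inequality, each of
\[
\sum_{a<n}\ell_a\le Cn\Gamma_p+C(n+t)\log N,\qquad\ell_n\le C\Gamma_p+Ctn\log N
\]
fails with probability at most $e^{-t}/3$. Under \eqref{eq:remove} all the $Z_a$ are positive by induction, and $\log Z_n\ge\log Z_0-\sum_a\ell_a-2n$. Together with \eqref{eq:Z0} this proves Proposition \ref{pr:point}, and hence Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\chi$ be a smooth radial probability density supported in $1\le|z|\le2$, and let $\chi_r=r^{-2}\chi(\cdot/r)$. Put
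\[
f=\log|\cdot|*(\chi_r-\chi_{1/r}),\qquad r=N^{-(C_1+1)n}.
\]
Then $f\in C_c^\infty$, $\|\Delta f\|_{L_1}=4\pi$ and $\|\nabla f\|_\infty\le C/r$. On $2r\le|z|\le1/r$ the function $f$ equals $\log|z|$ plus a constant, and on $|z|\le2r$ it differs from that expression by at most $\log(2r/|z|)$. Under \eqref{eq:norms} all the $\mu_j$ lie in this annulus. Since $N\int_{|z|\le2r}\log(2r/|z|)\,d\nu_n=\frac12Nn(2r)^{2/n}=o(n)$, we get
\[
2\Big(\sum_jf(\mu_j)-N\int f\,d\nu_n\Big)=\sum_{a=1}^n\big(\log|\det X_a|^2+N\big)+o(n).
\]

Let $p=4$ and take real Gaussian entries. Then $N^N(\det X_a)^2$ is a product of independent $\chi^2$ variables with $1,\ldots,N$ degrees of freedom. Each summand above therefore has mean $-\frac12\log N+O(1)$ and variance $O(\log N)$, and Chebyshev's inequality finishes the proof.

Let $p<4$. Take symmetric entries equal to $\pm2\sqrt N$ with total probability $N^{-p/2}$, and to $\pm\sigma$ otherwise. Unit variance requires $\sigma^2=1-(4+o(1))\Gamma_p/N$. With probability $1-o(1)$, every factor has $S_a\le(1+o(1))\Gamma_p=o(N)$ entries of the first kind. Given their positions, \eqref{eq:orth} yields
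\[
\E|\det X_a|^2\le\sum_l\binom{S_a}l4^l(N-l)!\Big(\frac{\sigma^2}N\Big)^{N-l}\le\frac{N!}{N^N}\,\sigma^{2N}6^{S_a}\le e^{-N-2\Gamma_p}.
\]
By Markov's inequality, $\sum_a(\log|\det X_a|^2+N)\le-n\Gamma_p$ with probability $1-o(1)$.\qed

\section{Entries with finite variance}\label{sec:var}

We now fix $n$ and assume only \eqref{eq:UI}. By passing to subsequences we may suppose that $\zeta_0\to\zeta_*$, where $|\zeta_*|<1$.

\subsection{Linearisation and conditioning}

As in \cite{BJW,Nem}, let $X$ be the $nN\times nN$ matrix with $X_a$ in the block $(a,a+1)$, $a\in\mathbb Z/n\mathbb Z$, and zeros elsewhere. Its eigenvalues are the $\zeta_j$. Put $Y=X-\zeta$.

Let $K=\log\log N$, and call an entry \emph{large} if $|\xi^a_{ij}|>K$. Let $\Gc$ be generated by the positions and values of the large entries. Write
\[
X=B+N^{-1/2}\xi,\qquad B=\E[X\mid\Gc].
\]
Given $\Gc$, the entries of $\xi$ are independent, centred and bounded by $2K$. In the blocks $(a,a+1)$ their variances are $s_{ij}=1-H_{ij}$, where $H_{ij}=1$ at the large entries and $0\le H_{ij}\le o(1)$ at the others, uniformly. Outside these blocks we put $s_{ij}=H_{ij}=0$.

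By \eqref{eq:UI} we have $\E\|B\|_{\HS}^2=o(N)$, and each entry is large with probability at most $K^{-2}$. By the inequalities of Markov and Hoeffding there is a deterministic $\delta=\delta_N\to0$ such that the event
\[
\Omega_0=\Big\{\|B\|_{\HS}^2\le\delta N,\quad\max_i\sum_jH_{ij}\le\delta N,\quad\max_j\sum_iH_{ij}\le\delta N\Big\}\in\Gc
\]
has probability $1-o(1)$. All estimates and limits below are uniform on $\Omega_0$.

Expanding in the entries of $\xi$, we obtain
\begin{equation}\label{eq:Z}
Z(\zeta):=\E[\,|\det Y|^2\mid\Gc]=\sum_{T,\sigma}\big|\det(B-\zeta)_{T^c,\sigma(T)^c}\big|^2\prod_{i\in T}\frac{s_{i\sigma(i)}}N,
\end{equation}
where $T$ runs over sets of rows and $\sigma$ over injections of $T$ into the columns. Let $\QQ$ be the probability measure on pairs $(T,\sigma)$ proportional to these terms. Let $T_a$ be the part of $T$ in the $a$th block.

\subsection{The conditional second moment}

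\begin{pr}\label{pr:ann}
There are $c_0>0$ and a neighbourhood $\mathcal O$ of $\zeta_*$ with the following property. On $\Omega_0$ there is a function $V_N\in C^{1,1}(\mathcal O)$ with $V_N=n(|\zeta|^2-1)+o(1)$ and $\Delta V_N=4n+o(1)$ almost everywhere, such that for $\zeta\in\mathcal O$ with $|\zeta|\ge N^{-1/2}\log N$,
\[
\log Z(\zeta)=NV_N(\zeta)+O(\log N),\qquad\max_a\QQ[\,|T_a|\le c_0N]\le e^{-c_0N}.
\]
\end{pr}

For diagonal matrices $x,y,\alpha,\beta$ of size $nN$ define
\[
Q_N(x,y,\alpha,\beta)=\mathcal D\det\begin{pmatrix}x&B-\alpha\\ \beta-B^*&y\end{pmatrix},\qquad\mathcal D=\prod_{i,j}\Big(1-\frac{H_{ij}}N\partial_{x_i}\partial_{y_j}\Big).
\]
After differentiating, we take all four matrices to be constant on blocks, and regard them as elements of $\CC^n$.

For $\alpha=\zeta$ and $\beta=\bar\zeta$, the determinant equals $\sum_{|T|=|J|}|\det(B-\zeta)_{T^c,J^c}|^2\prod_{i\in T}x_i\prod_{j\in J}y_j$. Thus $Z(\zeta)$ is obtained by applying $\exp(N^{-1}\sum s_{ij}\partial_{x_i}\partial_{y_j})$ to it at $x=y=0$. Writing $s=1-H$ in the occupied blocks and using Wick's formula, we get
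\begin{equation}\label{eq:wick}
Z(\zeta)=\Big(\frac N\pi\Big)^n\int_{\CC^n}e^{-N\sum|\gamma_a|^2}Q_N\big((\gamma_a)_a,(\bar\gamma_{a-1})_a,\zeta,\bar\zeta\big)\prod_adA(\gamma_a).
\end{equation}

\begin{lem}\label{lem:Q}
On $\Omega_0$ the following statements hold.
\begin{itemize}
\item[(i)] Let $\sigma_a^\pm$ be the singular values of $\big(\begin{smallmatrix}x_a&-\alpha_a\\ \beta_a&y_a\end{smallmatrix}\big)$. For all values of the arguments,
\[
|Q_N|^{1/N}\le e^{C\delta^{1/4}}\prod_a(\sigma_a^++\delta^{1/4})(\sigma_a^-+\delta^{1/4}).
\]
\item[(ii)] Let $\eta=\max_a|\beta_a-\bar\alpha_a|$. If $\Re x_a,\Re y_a>\eta+2\sqrt\delta$ for all $a$, then $Q_N\ne0$.
\item[(iii)] On the convex domain $\{\Re x_a,\Re y_a>\eta\text{ for all }a\}$, a holomorphic branch of $N^{-1}\log Q_N$ converges locally uniformly to $\sum_a\log(x_ay_a+\alpha_a\beta_a)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $W_{ij}=\pm\sqrt{H_{ij}/N}$ with independent signs. Applying $\mathcal D$ is the same as adding $W$ to the upper right block and $W^T$ to the lower left block, and then averaging. Thus $Q_N=\E\det(\mathcal K+\mathcal E)$, where $\mathcal K$ is the matrix with $B=W=0$ and $\|\mathcal E\|_{\HS}^2\le C\delta N$. The singular values $\sigma_l$ of $\mathcal K$ are the $\sigma_a^\pm$, each repeated $N$ times. Let $\mathcal E_l$ be the columns of $\mathcal E$ in the singular bases of $\mathcal K$. Hadamard's inequality gives
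\[
|\det(\mathcal K+\mathcal E)|\le\prod_l(\sigma_l+\|\mathcal E_l\|)\le\exp\Big(\delta^{-1/4}\sum_l\|\mathcal E_l\|\Big)\prod_l(\sigma_l+\delta^{1/4}),
\]
and $\sum_l\|\mathcal E_l\|\le CN\sqrt\delta$.

(ii) We use arguments of Heilmann--Lieb \cite{HL} and Lieb--Sokal \cite{LS}. Let $\mathsf p(w)$ be the determinant as a multi-affine polynomial in the $2nN$ diagonal entries $w=(x_i,y_j)$. If all $\Re w_l>\eta$, the matrix has positive definite Hermitian part, so $\mathsf p(w)\ne0$.

For a set $S$ of variables let $\mathsf m_S=\mathcal D\prod_{l\in S}w_l$. Then $\mathsf m_S=w_l\mathsf m_{S-l}-\sum_{k\in S}(H_{lk}/N)\mathsf m_{S-l-k}$ for $l\in S$, where $H$ is read as a weighted bipartite graph on the variables. If all $|w_l|\ge2\sqrt\delta$, induction on $|S|$ gives $|\mathsf m_S|\ge\sqrt\delta\,|\mathsf m_{S-l}|>0$. Let $\mathsf m$ correspond to the set of all variables. We have
\[
(\mathcal D\mathsf p)(w+w')=\prod_l(\partial_{w_l}+\partial_{w'_l})\big[\mathsf p(w)\mathsf m(w')\big].
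\]
Indeed, for $H=0$ this is Taylor's formula, and the general case follows by applying $\mathcal D$ in $w'$.

Suppose that a multi-affine polynomial $\mathsf f$ has no zeros in a product of open right half-planes. Then every logarithmic derivative of $\mathsf f$ has nonnegative real part there. By the open mapping theorem, $(\partial_{w_l}+\partial_{w'_l})\mathsf f$ either has no zeros there or vanishes identically. Since $\mathcal D\mathsf p\not\equiv0$, we conclude that it has no zeros when all $\Re w_l>\eta+2\sqrt\delta$.

(iii) By (i) and (ii), on compact subsets of the domain the function
\[
h_N=\sum_a\log|x_ay_a+\alpha_a\beta_a|-N^{-1}\log|Q_N|
\]
is harmonic and at least $-o(1)$. The polynomial $\lambda\mapsto Q_N(\lambda,\lambda,0,0)$ is real, even and monic of degree $2nN$, and its roots satisfy $|\Re\lambda|\le2\sqrt\delta$. Hence $Q_N(1,1,0,0)\ge(1-2\sqrt\delta)^{2nN}$, and $h_N\le o(1)$ at this point. Harnack's inequality gives $h_N\to0$ locally uniformly. This proves (iii) for the branches that are real at $(1,1,0,0)$.
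\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ann}]
Multiply the $a$th block of upper rows by $1/\lambda_a$, and the $(a+1)$th block of right columns by $\lambda_a$. Since $B$ and $H$ are supported in the blocks $(a,a+1)$, this shows that $Q_N$ is invariant under
\begin{equation}\label{eq:gauge}
x_a\to x_a/\lambda_a,\qquad y_{a+1}\to\lambda_ay_{a+1},\qquad\alpha_a\to\alpha_a\lambda_{a-1}/\lambda_a.
\end{equation}
Write $\gamma_a=\rho_ae^{\ii\phi_a}$ and take $\lambda_a=e^{\ii\phi_a}$. The integrand in \eqref{eq:wick} then depends only on the differences of the angles, so we may set $\phi_n=0$. Thus $Z(\zeta)$ is $C_nN^n$ times the integral of $e^{NS_N(\rho,\phi;\zeta,\bar\zeta)}\prod\rho_a$ over $(\rho,\phi)\in\mathbb R_+^n\times[-\pi,\pi]^{n-1}$, where
\[
e^{NS_N(\rho,\phi;\zeta,\omega)}=e^{-N\sum\rho_a^2}\,Q_N\big((\rho_a),(\rho_{a-1}),(\zeta e^{\ii(\phi_{a-1}-\phi_a)}),\omega\big).
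\]
Where Lemma \ref{lem:Q}(iii) applies, $S_N$ is holomorphic and converges to
\[
S=\sum_a\Big[\log\big(\rho_a\rho_{a-1}+\zeta\omega e^{\ii(\phi_{a-1}-\phi_a)}\big)-\rho_a^2\Big].
\]

Let $\omega=\bar\zeta$ and $r=|\zeta|$. The identity $|\rho\rho'+r^2e^{\ii\theta}|^2=(\rho^2+r^2)(\rho'^2+r^2)-r^2|\rho-\rho'e^{\ii\theta}|^2$ shows that
\begin{equation}\label{eq:max}
\Re S\le\sum_a\big[\log(\rho_a^2+r^2)-\rho_a^2\big]\le n(r^2-1).
\end{equation}
Equality throughout requires $\rho_a=\sqrt{1-r^2}$ for all $a$ and, if $r>0$, also $\phi=0$. The point $(\sqrt{1-r^2},0)$ is critical for $S$. The same identity shows that the Hessian of $\Re S$ there is negative definite if $r>0$ or $n=1$. By Lemma \ref{lem:Q}(i), the complement of a fixed neighbourhood of the set of maximisers for $\zeta=\zeta_*$ contributes at most $e^{N(n(r^2-1)-c)}$ to the integral, for $\zeta$ close to $\zeta_*$. This contribution will be negligible.

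\emph{Case 1: $\zeta_*\ne0$ or $n=1$.}
The function $S_N$ converges to $S$ in a complex neighbourhood of the maximiser and of $(\zeta_*,\bar\zeta_*)$. By the implicit function theorem, $S_N$ has a critical point in $(\rho,\phi)$ that is holomorphic in $(\zeta,\omega)$ and converges to $(\sqrt{1-\zeta\omega},0)$. Its critical value $S_N^*$ converges to $n(\zeta\omega-1)$. Put $V_N(\zeta)=\Re S_N^*(\zeta,\bar\zeta)$. Cauchy's estimates give $\Delta V_N=4n+o(1)$.

Restrict the integral to a small fixed cube around the maximiser. Translate the cube, one variable at a time, by a complex vector of size $o(1)$, so that it passes through the critical point of $S_N$. The boundary terms are at most $e^{N(n(r^2-1)-c)}$. On the translated cube the real part of the Hessian is uniformly negative definite. By Laplace's method the modulus of the integral is comparable to $N^{-(2n-1)/2}e^{NV_N}$.

\emph{Case 2: $\zeta_*=0$ and $n\ge2$.}
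Combine \eqref{eq:gauge} with the analogous scaling of the lower rows and left columns, taking $\lambda_a=e^{2\pi\ii a/n}$. This shows that $Q_N$ is invariant under $(\alpha,\beta)\to(e^{-2\pi\ii/n}\alpha,e^{2\pi\ii/n}\beta)$. In particular it has no terms linear in $(\alpha,\beta)$. With $\zeta=re^{\ii\vartheta}$ and $\omega=re^{-\ii\vartheta}$ we can therefore write
\[
S_N=S_N^0(\rho)+r^2\tilde S_N(\rho,\phi,r,\vartheta).
\]
Both functions are holomorphic and convergent in a complex neighbourhood of the set where $\rho=(1,\ldots,1)$, $r=0$, and $\phi,\vartheta$ are \emph{arbitrary} real angles. Their limits satisfy
\[
S^0=\sum_a(2\log\rho_a-\rho_a^2),\qquad\tilde S|_{r=0}=\sum_a\frac{e^{\ii(\phi_{a-1}-\phi_a)}}{\rho_a\rho_{a-1}}.
\]

Consider the system $\partial_\rho S_N=0$, $\partial_\phi\tilde S_N=0$. At $\rho=(1,\ldots,1)$, $\phi=0$, $r=0$, its limit has a block triangular, invertible Jacobian. So it has a solution $(\rho_N,\phi_N)$ that is holomorphic in $(r,\vartheta)$, periodic in $\vartheta$, and converges to $(\sqrt{1-r^2},0)$. The critical value $S_N^*$ converges to $n(r^2-1)$. At $r=0$ it does not depend on $\vartheta$, and its $r$-derivative vanishes. Hence
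\[
S_N^*=\mathrm{const}_N+r^2\big(n+e_N(r,\vartheta)\big),
\]
where $e_N\to0$ together with its derivatives. Thus $V_N=\Re S_N^*$ is of class $C^{1,1}$, and $\Delta V_N=4n+o(1)$ for $r>0$.

Restrict $\rho$ to a small fixed cube, and translate the contours so that they pass through $(\rho_N,\phi_N)$. By periodicity the translation of $\phi$ produces no boundary terms. Those from $\rho$ are negligible as before. For small $r$ and large $N$, the function $\psi\mapsto\Re\tilde S_N(\rho_N,\phi_N+\psi,r,\vartheta)$ is critical at $0$ and is $C^2$-close to $\sum_a\cos(\psi_{a-1}-\psi_a)$. It follows that, for small real $\varsigma$ and all $\psi\in[-\pi,\pi]^{n-1}$,
\[
\Re S_N(\rho_N+\varsigma,\phi_N+\psi)-V_N\le-c|\varsigma|^2-cr^2|\psi|^2+Cr^2|\varsigma||\psi|\le-c'(|\varsigma|^2+r^2|\psi|^2).
\]
Substitute $\varsigma=\varsigma'/\sqrt N$ and $\psi=\psi'/(r\sqrt N)$. Since $r\sqrt N\to\infty$, the terms of order three tend to zero pointwise. By dominated convergence, the rescaled integral is asymptotic to a Gaussian integral whose quadratic form is bounded and has uniformly negative definite real part. The modulus of the original integral is therefore comparable to $N^{-n/2}(r\sqrt N)^{1-n}e^{NV_N}$.

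This proves the formula for $\log Z$ in both cases. Finally, $Z(\zeta)\,\E_\QQ2^{-|T_a|}$ is the sum \eqref{eq:Z} with $s$ halved in the block $(a,a+1)$. It has the representation \eqref{eq:wick}, with $H$ halved in that block and an extra factor $2e^{-N|\gamma_a|^2}$. Lemma \ref{lem:Q}(i) still applies. Since equality in \eqref{eq:max} requires $\rho_a^2=1-r^2\ge c$, this sum is at most $e^{N(n(r^2-1)-c)}$. Hence $\E_\QQ2^{-|T_a|}\le e^{-cN}$, and Markov's inequality gives the last assertion for $c_0$ small.
\end{proof}

\subsection{The exclusion principle with a variance profile}

Call a $k\times k$ matrix $s=1-H$ with entries in $[0,1]$ \emph{dense} if $k\ge4$ and all row and column sums of $H$ are at most $k/8$.

\begin{lem}\label{lem:switch}
If $s_{I,J}$ is dense and $|I|=k$, then $\per s_{I-i,J-j}\le\frac{16}k\per s_{I,J}$ for all $i\in I$ and $j\in J$.
\end{lem}

\begin{proof}
For a bijection $\sigma:I-i\to J-j$, at least $k/2-1\ge k/4$ rows $l\neq i$ satisfy $s_{lj}\ge1/2$ and $s_{i\sigma(l)}\ge1/2$. Sending $l$ to $j$ and $i$ to $\sigma(l)$ gives a bijection $I\to J$ whose weight is at least a quarter of that of $\sigma$. This bijection determines $(\sigma,l)$.
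\end{proof}

\begin{lem}\label{lem:excl2}
Let $|I|=k\ge20$, and let the entries $\xi_{lj}$, $l\in I$, $j\in[N]$, have variances $s_{lj}=1-H_{lj}\in[0,1]$. Suppose that $\sum_{l\in I}H_{lj}\le k/256$ for every $j$. Let $F=\sum_Jc_J\det\xi_{I,J}$, where $c_J=0$ unless $\sum_{j\in J}H_{lj}\le k/20$ for all $l\in I$. Then
\[
\|\partial_{i,u}F\|^2\le\frac Ck\|u\|^2\|F\|^2\qquad\text{for all }i\in I,\ u\in\CC^N.
\]
\end{lem}

\begin{proof}
For an integer $0\le h\le k/20$, say that $F=\sum_Jc_J\det\xi_{I,J}$ has \emph{level $h$} if $c_J=0$ unless $\sum_{j\in J}H_{lj}\le k/20+h$ for all $l\in I$. For such $J$, the matrix $s_{I,J}$ and all the matrices $s_{I-l,J-j}$ are dense. Let $A_h$ be the least constant such that
\[
\sum_{l\in I}\|\partial_{l,u}F\|^2\le A_h^2\|u\|^2\|F\|^2
\]
for all $u$ and all $F$ of level $h$. By \eqref{eq:der}, the Cauchy--Schwarz inequality and Lemma \ref{lem:switch}, we have $A_h^2\le16k$.

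Let $J'=J-j$ with $J$ as above, and let $l\ne l'$. Expand $\per s_{I-l,J'}$ along row $l'$ and apply Lemma \ref{lem:switch} to $s_{I-l',J'}$. This gives $\per s_{I-l,J'}\le16\per s_{I-l',J'}$. Hence, by \eqref{eq:der}, for $F$ of level $h$
\begin{equation}\label{eq:harnack}
\|\partial_{l,u}F\|^2\le\frac{16}k\sum_{l'}\|\partial_{l',u}F\|^2\le\frac{16}kA_h^2\|u\|^2\|F\|^2.
\end{equation}
It remains to bound $A_0$.

Let $F$ have level $h\le k/20-1$ and let $\|u\|=1$. With $\xi_l$ the $l$th row, put
\[
\mathcal N=\sum_l\|\partial_{l,u}F\|^2,\qquad F'=\sum_l(\xi_l\cdot\bar u)\,\partial_{l,u}F.
\]
The operator $\sum_l\xi_{lj'}\,\partial/\partial\xi_{lj}$ replaces column $j$ of a minor by column $j'$, so $F'$ has level $h+1$. Moreover $\partial_{l,u}F'=\partial_{l,u}F$, because a minor with two rows equal to $u$ vanishes.

Write $H_lu=(H_{lj}u_j)_j$ and let $F''\in\{F,F'\}$. Taking the expectation over row $l$ in the $l$th term of $F'$, we find
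\[
\langle F',F''\rangle=\sum_l\langle\partial_{l,u}F,\ \partial_{l,u}F''-\partial_{l,H_lu}F''\rangle=\mathcal N-\sum_l\langle\partial_{l,u}F,\ \partial_{l,H_lu}F''\rangle.
\]
Since $\sum_l\|H_lu\|^2\le k/256$, \eqref{eq:harnack} bounds the last sum by $\theta\mathcal N^{1/2}\|F''\|$, where $\theta=A_{h+1}/4$. The choice $F''=F'$ gives $\|F'\|\le(1+\theta)\mathcal N^{1/2}$. The choice $F''=F$ then gives $\mathcal N^{1/2}\le(1+2\theta)\|F\|$. Thus $A_h\le1+A_{h+1}/2$, and so $A_0\le2+4\sqrt k\,2^{-\lfloor k/20\rfloor}\le C$.
\end{proof}

\subsection{Concentration}

\begin{pr}\label{pr:var}
For every $D$, uniformly in $\zeta\in\mathcal O$ with $|\zeta|\ge N^{-1/2}\log N$,
\[
\Pb\big[\Omega_0\cap\{|\log|\det Y|^2-\log Z(\zeta)|>C\log^3N\}\big]\le N^{-D}.
\]
\end{pr}

\begin{proof}
The upper bound is Markov's inequality. For the lower bound we condition on $\Gc$ and work on $\Omega_0$. Call a probability \emph{negligible} if it is smaller than every negative power of $N$.

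Order the rows of each block uniformly at random, independently of $X$. Reveal the rows of $\xi$ in this order, block after block, leaving the last $m_0=\lceil\log^2N\rceil$ rows of each block unrevealed. Let $M$ be the conditional expectation of $|\det Y|^2$ given the order and the revealed rows. Its initial value is $Z=Z(\zeta)$.

Consider a step at which a set $R$ of $m>m_0$ rows of block $a$ remains, and let $i\in R$ be the next row. Then $\det Y$ is a minor polynomial in these rows, with coefficients $c_{I,J}$ in the $L_2$ space of the other unrevealed rows, and $M=\sum|c_{I,J}|^2\per s_{I,J}$. Call $(I,J)$ \emph{regular} if
\[
k:=|I|\ge c_0m/2,\qquad\max_j\sum_{l\in I}H_{lj}\le k/256,\qquad\max_{l\in I}\sum_{j\in J}H_{lj}\le k/20.
\]
Let $M'$ be the contribution to $M$ of the remaining pairs.

\emph{Step 1: irregular pairs are rare.}
By orthogonality, $\E[M'\mid\Gc]/Z$ is the probability that $(T\cap R,\sigma(T\cap R))$ is irregular, where $(T,\sigma)$ has law $\QQ$ and $R$ is an independent uniform $m$-subset of block $a$. By Proposition \ref{pr:ann} and Hoeffding's inequality, outside probability $CNe^{-cm}$ we have
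\[
|T_a|>c_0N,\qquad|T\cap R|\ge c_0m/2,\qquad\max_j\sum_{l\in R}H_{lj}\le c_0m/512.
\]
This gives the first two conditions of regularity.

Now fix such $R$ and $T$, and also $\sigma(T)$. The restriction of $\sigma$ to $T_a$ has law proportional to $\prod s_{l\sigma(l)}$. Every square submatrix of the block $(a,a+1)$ of size at least $c_0N/2$ is dense. Applying Lemma \ref{lem:switch} repeatedly, we see that $\sigma$ takes prescribed values at $h\le c_0N/2$ given rows with probability at most $(C/N)^h$.

Take $h=\lceil c_0m/80\rceil$. Row $l$ has at most $\delta N$ large entries. The probability that $\sigma(T\cap R)$ contains the columns of $h$ of them is at most $\binom mh(C\delta)^h\le e^{-m}$. If this happens for no $l$, the third condition holds, because $H_{lj}=o(1)$ at the other entries.

Thus $\E[M'\mid\Gc]\le CNe^{-cm}Z$. Outside an event of negligible probability we therefore have, at all steps,
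\begin{equation}\label{eq:irr}
M'\le e^{-c\log^2N}Z.
\end{equation}

\emph{Step 2: the martingale.}
Stop the process as soon as \eqref{eq:irr} fails or $M<Z\exp(-\log^{3/2}N)$. Before stopping, $M'\le M/N$. Let $u$ be a unit vector supported where $s_{ij}>0$, and hence where $s_{ij}\ge1/2$. For the regular part of $\det Y$ we use Lemma \ref{lem:excl2} separately for each $I$, since different $I$ give orthogonal terms. For the irregular part, \eqref{eq:der} and the Cauchy--Schwarz inequality give the bound
\[
\sum_{\substack{(I,J)\text{ irregular}\\ I\ni i}}|c_{I,J}|^2\sum_{j\in J}2s_{ij}\per s_{I-i,J-j}\le2M'.
\]
Altogether, $\|\partial_{i,u}\det Y\|^2\le CM/m$.

Let $q$ be the factor by which $M$ changes when row $i$ is revealed. Then $\E q=1$, and $\sqrt q$ is a convex $Cm^{-1/2}$-Lipschitz function of the nondegenerate entries of that row. Talagrand's inequality gives
\[
\E(q-1)^2\le CK^2/m,\qquad\Pb[q<1/2]\le Ce^{-cm/K^2}.
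\]
The latter probability is negligible. From $q^{-1}=2-q+(q-1)^2/q$ we get $\E[q^{-1};q\ge1/2]\le1+CK^2/m$. So the product of $q^{-1}1_{q\ge1/2}$ over the steps before stopping has expectation at most $\exp(CK^2\log N)$. By Markov's inequality and Step 1, outside an event of negligible probability the process is never stopped, and its final value satisfies
\begin{equation}\label{eq:final}
M\ge Z\exp(-\log^{3/2}N).
\end{equation}

\emph{Step 3: the last rows.}
Let $\mathcal V$ be the volume spanned by the revealed rows of $Y$. Each of the other $nm_0$ rows has conditional mean square norm at most $CN$. Hence the final value of $M$ is at most $\mathcal V^2(CN)^{nm_0}$, whereas $|\det Y|\ge\mathcal V\,s_{\min}(Y)^{nm_0}$.

We have $Y^{-1}=(X^n-\zeta^n)^{-1}\sum_{l<n}\zeta^{n-1-l}X^l$. The matrix $X^n-\zeta^n$ is block diagonal, with blocks $Q(X_a-\zeta^nQ^{-1})$, where $Q$ is the cyclic product of the other factors. Proposition \ref{pr:lsv}, applied without conditioning on $\Gc$, shows that $s_{\min}(Y)\ge N^{-C}$ outside probability $N^{-D}/2$. With \eqref{eq:final} this gives $|\det Y|^2\ge Z\exp(-C\log^3N)$.
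\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Passing to a further subsequence, we may assume that $-\zeta_0/r_N$ converges to some $w_*\in\CC\cup\{\infty\}$. By approximation from above and below, it is enough to treat real $g\in C_c^\infty$ that are constant near $w_*$. Put $g_N=g((\cdot-\zeta_0)/r_N)$. For large $N$ its support lies in $\mathcal O$, and $\Delta g_N$ vanishes on $|\zeta|\le N^{-1/2}\log N$.

Let $h=\log|\det Y|^2-NV_N$. By Propositions \ref{pr:ann} and \ref{pr:var}, at each point of the support of $\Delta g_N$ we have $|h|\le C\log^3N$ on $\Omega_0$ outside probability $N^{-D}$. On $\Omega_0$ we also have $\|X\|\le N^C$, and therefore $\int h^2|\Delta g_N|\,dA\le N^C$. As in Section \ref{sec:red}, Fubini's theorem and the Cauchy--Schwarz inequality give $\int|h\,\Delta g_N|\,dA=O(\log^3N)$ with probability $1-o(1)$. By Green's formula,
\[
\sum_jg_N(\zeta_j)=\frac N{4\pi}\int g_N\,\Delta V_N\,dA+O(\log^3N)=\frac{nNr_N^2}\pi\Big(\int g\,dA+o(1)\Big).\qedhere
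\]
\end{proof}

\appendix
\section{Proof of Proposition \ref{pr:lsv}}

We follow the inverse Littlewood--Offord strategy of Tao and Vu \cite{TV2,TV}, using dissociated sets and a pigeonhole argument over scales, together with the Fourier method of Hal\'asz \cite{Hal}. Randomised nets for non-identically distributed entries appear in \cite{LTV}. We approximate structured vectors by subspaces rather than by points, so that the counting does not depend on $\|B\|$.

Let $\xi=\sqrt NX_a$, and let $\tilde\xi$ be the difference of two independent copies of $\xi$. By \eqref{eq:UI} there is $b>0$ such that $\Pb[b\le|\tilde\xi_{ij}|\le1/b]\ge b$ for all $i,j$. With $\xi_i$ the $i$th row of $\xi$, define
\[
\Lc_i(v,r)=\sup_{w\in\CC}\Pb[\,|\xi_i\cdot v-w|\le r],\qquad\Lc(v,r)=\max_i\Lc_i(v,r).
\]
We may assume that $D$ is an integer.

\begin{lem}\label{lem:ILO}
For $N^{-D}\le\rho\le1$ and $y\in\CC^N$ there is a family $\mathcal W(\rho,y)$ of subspaces of $\CC^N$, each of dimension at most $N^{2/3}$, such that
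\[
|\mathcal W(\rho,y)|\le e^{N^{2/3}}\max(1,N^{-1/8}/\rho)^N
\]
and the following holds. Let $\Lc_i(v,r)\ge\rho$, and let $y$ be distributed as the $i$th row of $\tilde\xi$. Then, with probability at least $(b/2)^N$, the vector $v$ is within distance $Nr$ of a member of $\mathcal W(\rho,y)$. If $\rho\ge N^{-1/8}$, the family does not depend on $y$ and this conclusion is deterministic.
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Put $\ell=N^{1/4}$ and $\Lambda=\lceil N^{1/20}\rceil$. For $J\subset[N]$ let
\[
e_j(\theta)=1-|\E e^{\ii\Re(\theta\xi_{ij}v_j)}|^2,\qquad\psi_J=\int_{|\theta|\le1}\exp\Big(-\frac12\sum_{j\in J}e_j(\theta)\Big)dA(\theta).
\]
Esseen's inequality gives $\psi_J\ge\psi_{[N]}\ge c\rho$. Starting from the empty set, add an index whenever this multiplies $\psi_J$ by less than $1-\ell^{-2}$. We arrive at a set $J$ with $|J|\le C\ell^2\log N$ and $\psi_{J\cup\{k\}}\ge(1-\ell^{-2})\psi_J$ for all $k\notin J$.

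Let $\varpi$ be the probability measure on the unit disk proportional to the integrand of $\psi_J$. Its density is at most $C/\rho$. The function
\[
d(w)=\|1-e^{\ii\Re(\theta w)}\|_{L_2(\varpi)}
\]
is even and subadditive. For $k\notin J$ we have $\E\,d(y_kv_k)^2=2\int e_k\,d\varpi\le8\ell^{-2}$. So with probability at least $(b/2)^N$, all $k\notin J$ satisfy
\begin{equation}\label{eq:good}
b\le|y_k|\le1/b,\qquad d(g_k)\le C/\ell,\qquad\text{where }g_k=y_kv_k.
\end{equation}
Fix such a $y$.

The Fourier transform $\hat\varpi$ is $1$-Lipschitz and has real part $1-d^2/2$. By Plancherel's theorem, $\int|\hat\varpi|^2\le C/\rho$. Therefore
\begin{equation}\label{eq:sep}
\text{every $1$-separated subset of $\{d\le1/2\}$ has at most $C/\rho$ points.}
\end{equation}

If $|g_k|\le1$ for all $k\notin J$, then $v$ is within $\sqrt N/b$ of the coordinate subspace $\CC^J$. We put all these subspaces in the family. Otherwise, choose $k_1\notin J$ with $|g_{k_1}|$ maximal. Extend it to a maximal list $k_1,\ldots,k_s\notin J$ such that the $\Lambda^s$ sums $\sum n_hg_{k_h}$, with integers $0\le n_h<\Lambda$, are $1$-separated. Applying \eqref{eq:sep} to an initial segment of bounded length shows that $s\le C$.

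These sums have modulus at most $s\Lambda|g_{k_1}|$. Their translates by $3s\Lambda jg_{k_1}$, for $0\le j\le c\ell/\Lambda$, therefore form a $1$-separated set, which lies in $\{d\le1/2\}$ by \eqref{eq:good}. Now \eqref{eq:sep} gives
\begin{equation}\label{eq:count}
\Lambda^{s-1}\le C/(\ell\rho).
\end{equation}
For $\rho\ge N^{-1/8}$ this is impossible, and the coordinate subspaces suffice.

In the remaining case, by maximality, for every other $k\notin J$ there are integers $1\le n_0<\Lambda$ and $|n_h|<\Lambda$ with $|n_0g_k-\sum_hn_hg_{k_h}|<1$. Thus $v$ is within $\sqrt N/b$ of the subspace defined by the corresponding exact equations
\[
n_0y_kv_k=\sum_hn_hy_{k_h}v_{k_h}.
\]
This subspace has dimension $|J|+s$. By \eqref{eq:count}, the number of choices of the integers for each $k$ is at most $\Lambda(2\Lambda)^s\le C\Lambda^2/(\ell\rho)\le N^{-1/8}/\rho$. The number of choices of $J$ and of the list is at most $\exp(C\sqrt N\log^2N)$. We add all these subspaces to the family.
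\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lsv}]
Let $A=\xi+\sqrt NB$, with rows $A_i$, and let $\Theta=(N+\|B\|)^{D+3}$. The event $\|A\|\le\Theta$ fails with probability at most $N^{-D}$. Put $r_l=(N^3\Theta)^{-l}$ and $l_0=32D+2$. We claim that the following event has probability at most $e^{-cN}$:
\begin{equation}\label{eq:bad}
\|A\|\le\Theta,\text{ and some unit vector $v$ annihilated by $N-1$ rows has }\Lc(v,r_{l_0})>N^{-D}.
\end{equation}

For such a $v$, the pigeonhole principle gives $1\le l<l_0$ with $\Lc(v,r_l)\le N^{1/32}\Lc(v,r_{l+1})$. Choose a row $i$ and a number $\rho=2^jN^{-D}$, $j\ge0$, such that $\rho\le\Lc_i(v,r_{l+1})=\Lc(v,r_{l+1})\le2\rho$. Some coordinate of $v$ has modulus at least $N^{-1/2}$, which implies $\Lc(v,r_l)\le1-b/2$. Hence
\[
\Lc(v,r_l)\le\rho':=\min(1-b/2,\ 2N^{1/32}\rho).
\]
There are polynomially many choices of $l$, $i$, $\rho$ and the omitted row, and we fix one.

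Fix a subspace $W$ of dimension $d\le N^{2/3}$. Let $\mathcal V$ be the set of unit vectors $v$ within $Nr_{l+1}$ of $W$ that satisfy $\Lc(v,r_l)\le\rho'$. Let $\mathcal E_W$ be the event that $\|A\|\le\Theta$ and the $N-1$ rows annihilate some element of $\mathcal V$.

Among the restrictions of these rows to $W$, choose a basis of their span that has maximal volume, and let $I$ be its index set. Then $|I|\le d$. By Cramer's rule, each of the other restrictions is a combination of those in $I$ with coefficients of modulus at most one. So on $\mathcal E_W$, \emph{any} $v'\in\mathcal V$ annihilated by the rows in $I$ satisfies
\[
|A_k\cdot v'|\le(d+1)\Theta Nr_{l+1}\le r_l
\]
for all the $N-1$ rows $A_k$. For fixed $I$, condition on the rows in $I$ and choose $v'$ using only these rows. The other rows are independent of $v'$, and a union bound over $I$ gives
\[
\Pb[\mathcal E_W]\le(N+1)^d(\rho')^{N-1-d}\le e^{o(N)}(\rho')^N.
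\]

We now sum over $W\in\mathcal W(\rho,y)$, using Lemma \ref{lem:ILO} with $r=r_{l+1}$. If $\rho\ge N^{-1/8}$, the total is at most $e^{o(N)}(1-b/2)^N$. Otherwise we take $y$ independent of $A$ and apply Fubini's theorem, which costs a factor $(2/b)^N$. The total is then at most $e^{o(N)}(CN^{-1/8+1/32})^N$. This proves the claim about \eqref{eq:bad}.

Finally, for each $i$ let $v^{(i)}$ be a unit vector annihilated by the rows other than $A_i$, chosen as a function of those rows. The distance from $A_i$ to their span is at least $|A_i\cdot v^{(i)}|$. Hence $s_{\min}(A)\ge N^{-1/2}\min_i|A_i\cdot v^{(i)}|$. By independence,
\[
\Pb\big[\,|A_i\cdot v^{(i)}|\le r_{l_0},\ \Lc(v^{(i)},r_{l_0})\le N^{-D}\big]\le N^{-D}.
\]
Therefore $s_{\min}(X_a+B)\ge r_{l_0}/N$ outside probability $3N^{1-D}$. Since $D$ is arbitrary, the proposition follows.
\end{proof}

\end{document}
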